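\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\dem}{\noindent\textbf{Proof: }}
\newcommand{\rem}{\medskip\noindent\textbf{Remark: }}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}

\title[Normalization near an invariant torus]
{A short proof of holomorphic normalization near an invariant torus
under Brjuno's A condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Normal forms, invariant torus, Brjuno condition, small divisors,
orbital linearization}

\begin{document}

\begin{abstract}
Nous donnons une preuve courte du th\'eor\`eme de Chavaudret sur la
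normalisation holomorphe pr\`es d'un tore invariant, sous les conditions
$\gamma$, $\omega$ et $A$ de Brjuno. On lin\'earise d'abord le feuilletage, puis
on normalise le temps en r\'esolvant une seule \'equation lin\'eaire.

\medskip\noindent
We give a short proof of Chavaudret's theorem on holomorphic normalization near
an invariant torus under Brjuno's $\gamma$, $\omega$ and $A$ conditions. The
foliation is linearized first, by an iteration which only inverts a diagonal
operator and whose convergence follows from a linear inequality. One scalar
linear equation then normalizes the time. The perturbation need not be small.
\end{abstract}

\maketitle

\section{Introduction}

This article deals with holomorphic differential systems
\begin{equation}\label{system}
\dot X=\omega+R'(X,Y);\qquad \dot Y=\Lambda Y+R''(X,Y)
\end{equation}
near the torus $\mathbb T^d\times\{0\}$ of
$(\mathbb C^d/2\pi\mathbb Z^d)\times\mathbb C^n$. Here $\omega\in\mathbb R^d$,
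$\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$, and $R'$, $R''$ and
$\partial_YR''$ vanish at $Y=0$. We write the corresponding vector field as
$F=S+R$, with quasilinear part
\[
S=\sum_{j=1}^d\omega_j\frac{\partial}{\partial X_j}
+\sum_{j=1}^n\lambda_jY_j\frac{\partial}{\partial Y_j}.
\]
A normal form of $F$ is a conjugate of $F$ which commutes with $S$. Brjuno's $A$
condition asks that some formal normal form be $aS$, with $a$ a scalar formal
series. The question is whether a normal form can then be reached
holomorphically.

\medskip
Near a fixed point ($d=0$), Siegel \cite{Si} treated diophantine non resonant
spectra and Pliss \cite{Pl} formally linearizable resonant fields. Brjuno
\cite{Br71} proved convergence under the $A$ condition and his arithmetical
condition $\omega$. Simpler or different proofs for linearization are given by
Martinet \cite{Ma}, Bernard \cite{Be} (for maps in dimension one) and Chernyshev
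\cite{Che}. The case of a nonlinear normal form was extended to commuting fields
by Stolovitch \cite{St}, and was recently revisited by Romanovski--Walcher
\cite{RW} and Mart\'in-Vega--Panazzolo \cite{MP}.

Near a torus, a second arithmetical condition, called $\gamma$, controls the
high Fourier modes. Aurouet \cite{Au} settled the non resonant case. The
resonant case, conjectured in \cite{Br89}, is the main theorem of Chavaudret
\cite{Ch}. We give a new proof of it, in the following form.

\begin{thm}\label{main}
Assume that $S$ satisfies Brjuno's $\gamma$ and $\omega$ conditions (Assumption
\ref{arith} below) and that $F$ is formally conjugate to $aS$ for some formal
series $a$. Then a holomorphic diffeomorphism tangent to identity conjugates
$F$, in a neighborhood of $\mathbb T^d\times\{0\}$, to a normal form $bS$, where
$b$ is holomorphic, $S(b)=0$ and $b(X,0)=1$.
\end{thm}

\rem The smallness assumption of \cite[Theorem 1.1]{Ch} is not needed. The
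neighborhood depends only on $S$, on the domain of $R$ and on a bound for $R$.
The cases $\omega=0$ and $d=0$ are included. As in Brjuno's work, the
arithmetical conditions bear on all the divisors
$i\langle P,\omega\rangle+\langle Q,\Lambda\rangle$ of the problem, so one entry
of $Q$ may be $-1$. They are printed in \cite{Ch} for $Q\in\mathbb N^n$ only. The
appendix shows that this smaller range is enough when $F$ is tangent to the
hyperplanes $\{Y_j=0\}$, and that it is not enough in general.

\medskip
In Brjuno's scheme, which \cite{St,Ch,RW,MP} follow, the field is kept in normal
form up to the order already reached. Each step must therefore invert the
bracket with a nonlinear partial normal form, an operator which is not diagonal,
and then estimate the new remainder. We avoid both tasks. First, we only try to
make the field \emph{proportional} to $S$, with an arbitrary factor. This
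requires nothing but the diagonal operator $\ad_S$, and the factor is made
resonant once, at the end. Second, we do not estimate a remainder in terms of
the previous one. We bound it by the distance from the current change of
variables to the identity, which reduces convergence to an inequality
$x_{k+1}\le(1+C\theta_k)x_k$ with $\sum\theta_k<\infty$. There is no quadratic
estimate, and low and high frequencies are treated together.

Several ingredients are classical. Doubling the order at each step, and paying
for the divisors with the order of vanishing, is Brjuno's idea. Lemma
\ref{formal} is an orbital version of a fact used by Pliss and Brjuno. The
correction $\Psi\mapsto\Psi+D\Psi\cdot U$ is the form of Newton's method used for
conjugacy problems by R\"ussmann \cite{Ru} and Zehnder \cite{Ze}. Changing time by
moving along the orbits goes back to Kolmogorov \cite{Ko}, and separating the
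orbital problem from the temporal one is standard for planar singularities; see
Teyssier \cite{Te}. None of these works is needed to check the proof.

\section{Notations and general definitions}

\subsection{Topological setting}
For $s>0$, let
\[
\cO_s=\{(X,Y)\in\mathbb C^d\times\mathbb C^n:\ |\mathrm{Im}\,X_j|<s,\ |Y_j|<e^s
\text{ for all }j\}.
\]
Functions and vector fields are $2\pi$-periodic in each $X_j$, and so is
$\Psi-\Id$ for a change of variables $\Psi$. Vectors carry the maximum norm and
matrices the associated operator norm. We write $|\cdot|_s$ for the supremum on
$\cO_s$, and $\|V\|_s=|V|_s+|DV|_s$. For $0<\sigma<s$, the polydisk of radius
$\sigma$ around any point of $\cO_{s-\sigma}$ lies in $\cO_s$, so that
\begin{equation}\label{cauchy}
|DV|_{s-\sigma}\le\sigma^{-1}|V|_s .
\end{equation}

\subsection{Formal aspects}
A formal series is a power series in $Y$ whose coefficients are analytic
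functions on $\mathbb T^d$. The symbol $O_m$ stands for a series with no term of
degree less than $m$ in $Y$, or for a vector field whose $X$-components are $O_m$
and whose $Y$-components are $O_{m+1}$. Thus $S=O_0$ and $R=O_1$.

The formal diffeomorphisms $\Id+O_1$ are said to be tangent to identity. They
form a group, which acts by $\Phi^*V=(D\Phi)^{-1}\,V\circ\Phi$; conjugacy refers to
this action. Let $[U,V]=DV\cdot U-DU\cdot V$. Differentiation along a field $O_m$
raises the order by $m$. Hence Taylor's formula gives, for $m\ge1$,
\begin{equation}\label{taylor}
(\Id+U)^*(S+V)=S+V-[S,U]+O_{2m}\qquad\text{if }U=O_m,\ V=O_m .
\end{equation}

\subsection{Resonances}
Let $\cI$ be the set of $\alpha=(P,Q)\in\mathbb Z^d\times\mathbb Z^n$ such that
all entries of $Q$ are nonnegative, except at most one which equals $-1$. Put
\[
|P|=\sum_j|P_j|,\qquad |Q|=\sum_jQ_j,\qquad|\alpha|=|P|+|Q|,\qquad
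\delta_\alpha=i\langle P,\omega\rangle+\sum_jQ_j\lambda_j .
\]
A series and a vector field $O_0$ have Fourier--Taylor developments
$f=\sum f_\alpha$ and $V=\sum V_\alpha$, over $\alpha\in\cI$ with $|Q|\ge0$, where
$f_\alpha$ is a constant multiple of $e^{i\langle P,X\rangle}Y^Q$ and
\[
V_\alpha=e^{i\langle P,X\rangle}Y^Q\Big(\sum_jv_j\frac{\partial}{\partial X_j}
+\sum_jv'_j\,Y_j\frac{\partial}{\partial Y_j}\Big),\qquad v_j,v'_j\in\mathbb C .
\]
These terms are said to have degree $|Q|$. One has
\[
S(f_\alpha)=\delta_\alpha f_\alpha,\qquad [S,V_\alpha]=\delta_\alpha V_\alpha,
\qquad (fS)_\alpha=f_\alpha S .
\]
The index $\alpha$ is resonant if $\delta_\alpha=0$, and $f_{res}$, $V_{res}$ denote
the sums of the resonant terms. Each component of $V_\alpha$ is a single
monomial, so Cauchy's inequalities give
\begin{equation}\label{coeff}
|V_\alpha|_{s-\sigma}\le e^{-\sigma|\alpha|}\,|V|_s\qquad(0<\sigma<s),
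\end{equation}
and the same holds for functions.

\section{Setting and arithmetical conditions}

From now on $F=S+R$ satisfies the hypotheses of Theorem \ref{main}. We suppose
$S\ne0$, since otherwise the $A$ condition forces $F=0$.

\begin{ass}\label{arith}
There are numbers $\epsilon_k\ge0$ and $g_k\ge1$, for $k\geq0$, such that
\[
\sum_k\epsilon_k<\infty,\qquad\sum_k2^{-k}\ln g_k<\infty,
\]
and $|\delta_\alpha|^{-1}\le g_k\,e^{\epsilon_k|P|}$ for every non resonant
$\alpha\in\cI$ with $1\le|Q|<2^{k+1}$.
\end{ass}

\rem This follows from \cite[Assumption 1]{Ch}, taken over $\cI$. That
assumption provides integers with $m_0=1$ and $m_l<m_{l+1}\le2m_l+1$, and the
bound
\[
|\delta_\alpha|^{-1}\le\max\big(g(m_l),e^{\epsilon'_l|P|}\big)
\qquad(|Q|\le m_l,\ \delta_\alpha\neq0),
\]
where $g(m_l)>1$ and $\sum\ln g(m_l)/m_l<\infty$. The $\epsilon'_l$ are summable,
being less than the losses $r_l-r_{l+1}$ of a sequence of positive widths (this
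is the sense in which its item 6 is used there). Let $l(k)$ be the first index
with $m_{l(k)}\ge2^{k+1}$. Then $m_{l(k)}<2^{k+2}$, so $k\mapsto l(k)$ is injective,
and we may take $g_k=g(m_{l(k)})$ and $\epsilon_k=\epsilon'_{l(k)}$.

\section{Formal normal form}\label{secformal}

The $A$ condition will be used only through the following property.

\begin{definition}
A formal vector field $S+V$, with $V=O_1$, is orbitally linearizable if
$\Phi^*S=w\,(S+V)$ for some formal diffeomorphism $\Phi$ tangent to identity and
some series $w=1+O_1$.
\end{definition}

This property is preserved by conjugation and by multiplication by a series
$1+O_1$. If $\Phi^*F=aS$, then $a=1+O_1$; hence $F$ is orbitally linearizable.

\begin{lem}\label{formal}
If $S+V$ is orbitally linearizable and $V=O_m$, $m\geq1$, then
$V_{res}=\beta S+O_{2m}$ for some series $\beta$.
\end{lem}

\dem Write $\Phi^*S=w(S+V)$ with $\Phi=\Id+U$. We first show that $U$ can be
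chosen $O_m$. Suppose that $U=O_j$ with $1\le j<m$, and let $W$ be its part of
degree $j$. By \eqref{taylor}, the terms of degree $j$ in our equation say that
$[W,S]$ is a multiple of $S$. Since $[W,fS]=W(f)S+f[W,S]$, the operator $\ad_W$
preserves the multiples of $S$. The formal flow $\phi$ of $W$ at time $-1$
therefore satisfies $\phi^*S=e^{-\ad_W}S=w'S$, with $w'=1+O_1$. Then
\[
(\phi\circ\Phi)^*S=(w'\circ\Phi)\,w\,(S+V),\qquad\phi\circ\Phi=\Id+O_{j+1}.
\]
After finitely many such replacements, $U=O_m$.

Now \eqref{taylor} gives $S-[S,U]=w(S+V)+O_{2m}$. Thus $(w-1)S=O_m$, so
$w=1+O_m$ and
\[
V=(1-w)S-[S,U]+O_{2m}.
\]
As $[S,U]$ has no resonant term, $\beta=(1-w)_{res}$ is suitable. $\Box$

\rem It would not be more general to allow, in the $A$ condition, a formal
diffeomorphism $\Phi$ which preserves the torus but is not tangent to identity.
If $\Phi_0(X,Y)=(\varphi(X),M(X)Y)$ is its quasilinear part, then $\Phi^*F=aS$
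implies $\Phi_0^*S=a(X,0)S$, and $a(X,0)$ has no zero because $S\neq0$. So
$\Phi\circ\Phi_0^{-1}$, which is tangent to identity, also conjugates $F$ to a
multiple of $S$.

\section{Analytic normal form}

Fix $0<r'<r$ and let $h=\min(1,(r-r')/8)$. The letter $C$ denotes constants which
depend only on $S$, $r$ and $r'$.

\subsection{Preliminary observations}
We need to read off the coefficient of $S$ in a vector field
$V=(V_1,\dots,V_{d+n})$. If some $\omega_j$ is nonzero, fix such a $j$ and put
$\ell(V)=V_j/\omega_j$. Otherwise fix $j$ with $\lambda_j\ne0$ and put
\[
\ell(V)=\frac{V_{d+j}-V_{d+j}|_{Y_j=0}}{\lambda_jY_j}.
\]
In both cases $\ell$ is $\mathbb C$-linear, $\ell(fS)=f$, $\ell(O_m)=O_m$, and
$|\ell(V)|_s\le C|V|_s$ (by the Schwarz lemma in the second case).

\begin{lem}\label{apriori}
There is $\eta\in(0,\frac12]$, depending only on $S,r,r'$, with the following
property. Let $0<s\le r-h$, let $\Psi$ be holomorphic on $\cO_s$ and tangent to
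identity, and suppose that $x=|R|_r+\|\Psi-\Id\|_s\le\eta$. Then
$\Psi(\cO_s)\subset\cO_r$ and, with $c=\ell(\Psi^*F)=1+O_1$,
\[
\Psi^*F=c\,(S+V),\qquad|c-1|_s+|V|_s\le Cx .
\]
If moreover $\Psi^*F$ is a multiple of $S$ modulo $O_m$, then $V=O_m$.
\end{lem}

\dem For $x\le\min(h,\frac12)$, we have $\Psi(\cO_s)\subset\cO_r$ and
$|(D\Psi)^{-1}|_s\le2$. The identity
\[
\Psi^*F-S=(D\Psi)^{-1}\big(R\circ\Psi+(S\circ\Psi-S)-(D\Psi-I)S\big)
\]
gives $|\Psi^*F-S|_s\le Cx$. Hence $|c-1|_s=|\ell(\Psi^*F-S)|_s\le Cx$, which is at
most $\frac12$ for small $\eta$. So $V=(\Psi^*F-cS)/c$ satisfies $|V|_s\le Cx$.
Finally, if $\Psi^*F=fS+O_m$, then $c=f+O_m$ and $V=O_m$. $\Box$

\subsection{Proof of Theorem \ref{main}}
We shall prove a quantitative statement.

\begin{thm}\label{mainbis}
There is $\zeta>0$, depending only on $S,r,r'$, such that if $R$ is holomorphic on
$\cO_r$ and $|R|_r\le\zeta$, then the conclusion of Theorem \ref{main} holds with a
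conjugacy defined on $\cO_{r'}$ and taking its values in $\cO_r$.
\end{thm}

Theorem \ref{main} follows. Indeed, the dilation $Y\mapsto tY$ preserves $S$ and
the $A$ condition, and replaces $R$ by $(R'(X,tY),t^{-1}R''(X,tY))$. If $r$ is less
than the width of analyticity of $R$ in $X$, this field is defined on $\cO_r$ for
small $t>0$, with norm at most a constant times $t$.

\subsubsection{Sequences of parameters}
Let $B_k$ be the set of non resonant $\alpha\in\cI$ with $2^k\le|Q|<2^{k+1}$. The
next lemma is the only place where Assumption \ref{arith} is used.

\begin{lem}\label{param}
There are $\sigma_k>0$ such that $\sum_k\sigma_k<h$ and $\sum_k\theta_k<\infty$, where
\[
\theta_k=\frac1{\sigma_k}\sum_{\alpha\in B_k}
\frac{e^{-2\sigma_k|\alpha|}}{|\delta_\alpha|}.
\]
\end{lem}

\dem The sequence $\rho_k=\epsilon_k+2^{-k}\ln g_k+2^{-k/2}$ is summable, so
$\liminf k\rho_k=0$. Choose $K$ with $K\rho_K+\sum_{k\ge K}\rho_k<h$, and let
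$\sigma_k=\rho_{\max(k,K)}$. For $\alpha\in B_k$ we have $|Q|\geq2^k$. Assumption
\ref{arith} at rank $\max(k,K)$ and the definition of $\rho_k$ then give
\[
|\delta_\alpha|^{-1}\le g_K\,e^{\sigma_k|\alpha|},\qquad
\sigma_k\ge\kappa\,|\alpha|^{-1/2},\qquad\text{where }\kappa=2^{-K/2}.
\]
Therefore $\sum_k\theta_k\le g_K\kappa^{-1}\sum_{|Q|\ge1}|\alpha|^{1/2}
e^{-\kappa|\alpha|^{1/2}}$. This is finite, since the number of indices with a given
$|\alpha|$ grows polynomially. $\Box$

\medskip
Set $s_0=r-h$ and $s_{k+1}=s_k-3\sigma_k$, so that $s_k>r-4h$ for all $k$.

\subsubsection{Iteration step}
The following proposition is proved in Section \ref{seciter}.

\begin{prop}\label{iteration}
Let $\Psi_k$ be holomorphic on $\cO_{s_k}$ and tangent to identity. Assume that
\begin{enumerate}
\item $x_k:=|R|_r+\|\Psi_k-\Id\|_{s_k}\le\eta$;
\item $\Psi_k^*F$ is a multiple of $S$ modulo $O_{2^k}$.
\end{enumerate}
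Then there is $\Psi_{k+1}$, holomorphic on $\cO_{s_{k+1}}$ and tangent to identity,
such that $\Psi_{k+1}^*F$ is a multiple of $S$ modulo $O_{2^{k+1}}$ and
\[
\|\Psi_{k+1}-\Psi_k\|_{s_{k+1}}\le C\theta_kx_k .
\]
\end{prop}

\subsubsection{Convergence of the algorithm}
Start from $\Psi_0=\Id$, so that $x_0\le\zeta$. As long as the proposition applies,
$x_{k+1}\le(1+C\theta_k)x_k$, whence
\[
x_{k+1}\le\zeta\exp\Big(C\sum_{j\geq0}\theta_j\Big).
\]
If $\zeta$ is small, the right-hand side is at most $\eta$, and the proposition
applies for every $k$. As $\sum\theta_k<\infty$, the $\Psi_k$ converge in the norm
$\|\cdot\|_{r-4h}$ to a map $\Psi$ tangent to identity, with
$|R|_r+\|\Psi-\Id\|_{r-4h}\le\min(\eta,C\zeta)$. This map is injective on
$\cO_{r-4h}$, because the domain is convex and $|D\Psi-I|\le\frac12$. By periodicity
of $\Psi-\Id$, it is also injective modulo $2\pi\mathbb Z^d$.

The fields $\Psi_k^*F-\ell(\Psi_k^*F)S$ are $O_{2^k}$ and converge locally
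uniformly, so their limit is zero. With Lemma \ref{apriori}, we obtain
\begin{equation}\label{orbital}
\Psi^*F=cS,\qquad c=1+O_1,\qquad|c-1|_{r-4h}\le C\zeta .
\end{equation}

\subsubsection{Normalization of the time}
It remains to replace $c$ by a resonant factor. Decreasing $\zeta$ as needed, put
\[
f=\frac1c,\qquad v=f_{res},\qquad
u=\sum_{\delta_\alpha\ne0}\frac{f_\alpha}{\delta_\alpha}.
\]
Since $f=1+O_1$, the indices occurring in $u$ lie in $\bigcup_kB_k$. By
\eqref{coeff} applied to $f-1$, Lemma \ref{param} and the inequality $\sigma_k<h$,
the series $u$ and $v$ converge normally on $\cO_{r-6h}$, and
$|u|_{r-6h}+|v-1|_{r-6h}\le C\zeta$. Moreover $S(v)=0$ and $S(u)=f-v$. The function
$\tau=u/v$ is therefore $O_1$ and satisfies $1+S(\tau)=f/v$.

Let $\Theta$ move each point along the flow of $S$ for the time $\tau=\tau(X,Y)$:
\[
\Theta(X,Y)=(X+\tau\omega,\ e^{\tau\Lambda}Y).
\]
This map is tangent to identity, and $\|\Theta-\Id\|_{r-7h}\le C\zeta$ by
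\eqref{cauchy}. For small $\zeta$, it is thus a biholomorphism from $\cO_{r-7h}$ onto
a domain which contains $\cO_{r-8h}\supset\cO_{r'}$ and lies in $\cO_{r-6h}$. The
chain rule gives $D\Theta\cdot S=(1+S(\tau))\,S\circ\Theta$. Also $v\circ\Theta=v$,
because resonant monomials are invariant under the flow of $S$. With $b=1/v$, we
get
\[
D\Theta\cdot(cS)=\frac{cf}{v}\,S\circ\Theta=(bS)\circ\Theta .
\]
Together with \eqref{orbital}, this gives $(\Psi\circ\Theta^{-1})^*F=bS$ on
$\cO_{r'}$, where $S(b)=0$ and $b=1+O_1$. Theorem \ref{mainbis} is thus reduced to
Proposition \ref{iteration}. $\Box$

\section{Proof of Proposition \ref{iteration}}\label{seciter}

Let $m=2^k$. By Lemma \ref{apriori},
\[
\Psi_k^*F=c_k(S+R_k),\qquad c_k=1+O_1,\qquad R_k=O_m,\qquad|R_k|_{s_k}\le Cx_k .
\]

\subsection{Homological equation}
Define
\[
U=\sum_{\alpha\in B_k}\frac{(R_k)_\alpha}{\delta_\alpha}=O_m .
\]
By \eqref{coeff}, this series converges normally on $\cO_{s_k-2\sigma_k}$, and
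\begin{equation}\label{boundU}
|U|_{s_k-2\sigma_k}\le\sigma_k\theta_k\,|R_k|_{s_k}\le C\sigma_k\theta_kx_k .
\end{equation}
The field $[S,U]$ is the sum of the non resonant terms of $R_k$ of degree less
than $2m$. Since $F$ is orbitally linearizable, so is $S+R_k$, and Lemma
\ref{formal} gives a series $\beta$ such that
\begin{equation}\label{homological}
R_k-[S,U]=\beta S+O_{2m}.
\end{equation}

\subsection{Change of variables}
Let
\[
\Psi_{k+1}=\Psi_k+D\Psi_k\cdot U .
\]
This map is holomorphic on $\cO_{s_k-2\sigma_k}$ and tangent to identity. Using
$|D\Psi_k|_{s_k}\le2$, \eqref{boundU}, \eqref{cauchy} and $\sigma_k<1$, we find
\[
\|\Psi_{k+1}-\Psi_k\|_{s_{k+1}}\le2(1+\sigma_k^{-1})\,|U|_{s_k-2\sigma_k}
\le C\theta_kx_k .
\]
The rest is formal. By Taylor's formula, $\Psi_{k+1}=\Psi_k\circ(\Id+U)+O_{2m}$, so
$\Phi=\Psi_k^{-1}\circ\Psi_{k+1}$ equals $\Id+U+O_{2m}$. By \eqref{taylor} and
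\eqref{homological},
\[
\Psi_{k+1}^*F=(c_k\circ\Phi)\,\Phi^*(S+R_k)=(c_k\circ\Phi)(1+\beta)\,S+O_{2m}.
\]
This proves the proposition, and with it Theorem \ref{main}. $\Box$

\appendix
\section{The range of the indices in the arithmetical conditions}

Suppose first that $F$ is tangent to every hyperplane $\{Y_j=0\}$. By induction,
$\Psi_k$ preserves these hyperplanes, and $R_k$ and $U$ are tangent to them. Only
indices with $Q\in\mathbb N^n$ then occur in the proof, so Theorem \ref{main} holds
with Assumption \ref{arith} restricted to these indices.

For general $F$, this restriction would make the statement false. Take $d=1$,
$n=3$, $\omega=1$ and $\Lambda=\mathrm{diag}(i\sqrt2,\,1,\,1+i\mu)$. By Baire's
theorem, we can choose a real $\mu\notin\mathbb Z+\sqrt2\,\mathbb Z$, an infinite set
$J$ of positive integers, and integers $p_q$ such that
$|p_q+q\sqrt2-\mu|<q^{-2q}$ for all $q\in J$. Here
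\[
\delta_\alpha=Q_2+Q_3+i(P+Q_1\sqrt2+Q_3\mu),
\]
so $\alpha=0$ is the only resonant index in $\cI$. For $Q\in\mathbb N^3$ and
$\alpha\ne0$, we have $|\delta_\alpha|\ge(1+3|Q|)^{-1}$: either $Q_2+Q_3\ge1$, or
$\delta_\alpha=i(P+Q_1\sqrt2)$ and $P^2-2Q_1^2$ is a nonzero integer. Hence
\cite[Assumption 1]{Ch} holds over $Q\in\mathbb N^3$, with $m_k=2^k$,
$g(m)=(4m)^{10}$, $\epsilon_k=2^{-k}\ln(1+3\cdot2^k)$,
$r_k-r_{k+1}=\epsilon_k+2^{-k}$ and $r_0$ large.

For any $\varepsilon>0$, the perturbation
\[
R=\varepsilon\sum_{q\in J}q^{-q}\,e^{ip_qX}\,Y_1^qY_2\,\frac{\partial}{\partial Y_3}
\]
is entire, and its terms have divisors $i(p_q+q\sqrt2-\mu)$. Direct substitution
shows that $\Id+\sum_\alpha R_\alpha/\delta_\alpha$ formally conjugates $S+R$ to $S$, so
the $A$ condition holds. This series diverges, since its coefficients have
modulus at least $\varepsilon q^q$. In the absence of nonzero resonant indices, it
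is the only normalization tangent to identity. By the remark in Section
\ref{secformal}, there is then no holomorphic normalization.

\end{document}
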